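# The exact growth bound of port-Hamiltonian systems with measurable density

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the growth bound of a one-dimensional first-order port-Hamiltonian semigroup for every measurable, bounded and coercive density and every well-posed boundary condition, dissipative or not. Exponential stability is equivalent to a spectral gap together with one condition on the density, which does not involve the boundary condition. For dissipative systems we determine the resolvent norm at each frequency up to constants. We construct a boundary-damped string with an almost Lipschitz coefficient that has an arbitrarily large spectral gap but no uniform decay. Finally, we characterise condition (B) of Trostorff and Waurick for finitely valued densities.

## 1. Setting and results

Let $P_1=P_1^*\in\mathbb C^{d\times d}$ be invertible and let $P_0=-P_0^*$. Let $\mathcal H:(a,b)\to\mathbb C^{d\times d}$ be measurable and Hermitian, with $m\le\mathcal H\le 1/m$ for some $m>0$. Put $G=\mathcal H^{-1}$ and let $W=(W_1\ W_2)\in\mathbb C^{d\times2d}$.

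The substitution $v=\mathcal Hu$ makes the port-Hamiltonian operator $P_1\partial_x\mathcal H+P_0\mathcal H$ unitarily equivalent to
$$
Av=\mathcal H(P_1v'+P_0v),\qquad \operatorname{dom}A=\{v\in H^1(a,b)^d: W_1v(b)+W_2v(a)=0\},
$$
acting in $X=L^2(a,b)^d$ with inner product $\langle v,w\rangle=\int w^*Gv$. Write $R(z)=(z-A)^{-1}$. We denote the spectral bound by $s(A)$ and the growth bound of $(e^{\tau A})_{\tau\ge0}$ by $\omega_0(A)$. Both may be $-\infty$.

Let $U_z$ solve $U_z'=P_1^{-1}(zG-P_0)U_z$ with $U_z(a)=1$, and put
$$
T(z)=W_1U_z(b)+W_2,\qquad \Delta(z)=\det T(z),\qquad \Phi_t=U_{it},\qquad T_t=T(it).
$$

### Previous results

Trostorff and Waurick [TW] assume that $A$ is dissipative and that
$$
\sup_{t\in\mathbb R}\|\Phi_t\|_{L^\infty}<\infty. \tag{B}
$$
They prove that exponential stability is then equivalent to $\sup_t\|T_t^{-1}\|<\infty$. They verify (B) when $\mathcal H$ has bounded variation or preserves the positive spectral subspace of $P_1$, and they ask for a characterisation of (B). Strong stability is characterised in [WZ], and decay rates under (B) in [ASVW].

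The best previous result is due to Kuettler and Waurick [KW]. They show that (B) is not necessary, and they characterise exponential stability of dissipative systems without it. Their criterion is the invertibility of $T_t$ together with a uniform bound on a matrix built from $T_t^{-1}$ and $\int\Phi_t^*G\Phi_t$. The squared norm of that matrix is $2\|\operatorname{Re}R(it)\|$. They leave decay rates without (B) as a remaining question.

The equality $\omega_0=s$ is known for classes of one-dimensional hyperbolic systems with regular coefficients [NRL, Li]. It fails for general semigroups [Za] and for a perturbed wave equation in two dimensions [Re2].

### New results

Let $A_0$ be the realisation with the periodic condition $v(b)=v(a)$. It is skew-adjoint. The correct replacement for (B) is that $A_0$ has boundedly many eigenvalues per unit interval:
$$
\sup_{n\in\mathbb Z}\ \sum_{t\in[n,n+1)}\dim\ker(\Phi_t(b)-1)<\infty. \tag{D}
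$$
Renardy [Re1] used a counting condition of this kind as a sufficient condition for $\omega_0=s$ under bounded perturbations of normal operators.

**Theorem 1.** *Suppose that $A$ generates a $C_0$-semigroup, not necessarily contractive. Then*
$$
\omega_0(A)=\begin{cases}s(A)&\text{if (D) holds},\\ \max\{s(A),0\}&\text{if (D) fails}.\end{cases} \tag{1}
$$
*The following are equivalent.*

* (i) *The semigroup is exponentially stable.*
* (ii) *(D) holds and $s(A)<0$.*
* (iii) *$\Delta$ has no zeros in $\operatorname{Re}z\ge0$, and a continuous branch of $t\mapsto\arg\det T_t$ is globally Lipschitz.*
* (iv) *The eigenvalues $\lambda_k$, repeated by algebraic multiplicity, lie in $\operatorname{Re}z<0$, and*
$$
\sup_{t\in\mathbb R}\sum_k\frac{|\operatorname{Re}\lambda_k|}{|it-\lambda_k|^2}<\infty .
$$

*Condition (D) depends only on $P_1$ and $\mathcal H$. It follows from $\sup_t\|\Phi_t\|_{L^2}<\infty$, and hence from (B). Under (D), $\omega_0(A+L)=s(A+L)$ for every bounded operator $L$ on $X$.*

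Compared with [KW], Theorem 1 removes dissipativity, gives the exact exponential rate, and isolates an obstruction that is the same for all boundary conditions. In the dissipative case, the equivalence of (i) and (iii) can also be deduced from [KW] and the trace identity in Section 4.

The next theorem answers the question about rates.

**Theorem 2.** *Let $A$ be dissipative, with $T_t$ invertible for all real $t$. Put*
$$
\theta(t)=\frac d{dt}\arg\det T_t-\frac12\int_a^b\operatorname{tr}(P_1^{-1}G),\qquad \delta(t)=\operatorname{dist}(it,\sigma(A)).
$$
*Then, for every real $t$,*
$$
\max\Big\{\frac1{\delta(t)},\frac{\theta(t)}d\Big\}\le\|R(it)\|\le\frac1{\delta(t)}+\sqrt2\,\theta(t). \tag{2}
$$
*For $\alpha>0$, we have $\|e^{\tau A}A^{-1}\|=O(\tau^{-1/\alpha})$ as $\tau\to\infty$ if and only if $\theta(t)=O(|t|^\alpha)$ as $|t|\to\infty$.*

Condition (D) cannot be dropped from (ii). Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$. For real $h\in C[0,1]$ with $h(0)=h(1)=0$, consider on $(0,1)$ the system
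$$
P_1=\sigma_3,\quad P_0=0,\quad \mathcal H=e^{-2h\sigma_1},\qquad v_1(1)-v_2(1)=0,\quad v_2(0)=0. \tag{3}
$$
It is dissipative, since $2\operatorname{Re}\langle Av,v\rangle=-|v(0)|^2$. With $Z=e^{2h}$, $v_1+v_2=w_\tau$ and $v_1-v_2=Zw_x$, it is the damped string
$$
Zw_{\tau\tau}=(Zw_x)_x,\qquad w_x(0)=w_\tau(0),\qquad w_x(1)=0 .
$$

**Theorem 3.** *Let $\gamma\ge1$, and let $\mu:(0,1]\to(0,\infty)$ be nondecreasing with $\mu(r)/r\to\infty$ as $r\to0$. There is $h$ with $|h(x)-h(y)|\le\mu(|x-y|)$ such that (3) has $s(A)\le-\gamma$ and only finitely many eigenvalues in each vertical strip. In addition, either of the following can be arranged.*

* (a) *$\sup_t\|T_t^{-1}\|<\infty$, but $\|e^{\tau A}\|=1$ for all $\tau\ge0$. No other choice of $W$ gives an exponentially stable semigroup for this density.*
* (b) *$\sup_t\|T_t^{-1}\|=\infty$, but $\omega_0(A)\le-\gamma$.*

For the last theorem let $\Sigma(x)=\operatorname{sgn}(P_1^{-1}G(x))$, defined by the functional calculus. This matrix records the splitting into waves travelling in the two directions.

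**Theorem 4.**

* (a) *(B) holds if $\Sigma$ has bounded variation. It also holds under the Zygmund condition*
$$
\int_{a+r}^{b-r}\|\mathcal H(x+r)-2\mathcal H(x)+\mathcal H(x-r)\|\,dx=O(r).
$$
* (b) *If (B) holds, or merely $\sup_t\|\Phi_t(b)\|<\infty$, then*
$$
\int_a^{b-r}\|\Sigma(x+r)-\Sigma(x)\|^2dx=O(r).
$$
* (c) *Suppose that $\mathcal H$, or merely $\Sigma$, takes finitely many values. Then (B) holds if and only if $\Sigma$ agrees almost everywhere with a step function having finitely many jumps.*

The first condition in (a) contains both sufficient conditions of [TW]. The Zygmund condition was treated for the wave equation in [Ta, FZ], and related conditions for systems with constant multiplicities in [CDFM]. No assumption on multiplicities is needed here.

By Theorem 3, the $O(r)$ in (a) cannot be weakened to $O(\mu(r))$. A single jump shows that the $O(r)$ in (b) cannot be improved to $o(r)$. For arbitrary densities a gap between (a) and (b) remains.

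Throughout, $\|\cdot\|_2$ is the Hilbert–Schmidt norm, $\operatorname{Re}K=(K+K^*)/2$, and $c$ denotes positive constants that may change from line to line.

## 2. The resolvent

**Lemma 5.** *The spectrum of $A$ is the zero set of $\Delta$. If $\Delta(z)\ne0$, then $R(z)=V(z)+F(z)$, where*
$$
(V(z)f)(x)=-U_z(x)\int_a^xU_z^{-1}P_1^{-1}Gf,
$$
$$
(F(z)f)(x)=U_z(x)\,T(z)^{-1}W_1U_z(b)\int_a^bU_z^{-1}P_1^{-1}Gf .
$$
*Moreover, $\operatorname{tr}F=\Delta'/\Delta$. If $\Delta\not\equiv0$, the algebraic multiplicity of an eigenvalue is its order as a zero of $\Delta$.*

*Proof.* If $T(z)\xi=0$ with $\xi\neq0$, then $U_z\xi$ is an eigenvector. If $T(z)$ is invertible, we solve $v'=P_1^{-1}(zG-P_0)v-P_1^{-1}Gf$ by variation of constants and impose the boundary condition. This gives the formula for $R(z)$.

Since $\partial_zU_z(b)=U_z(b)\int_a^bU_z^{-1}P_1^{-1}GU_z$, we have $\operatorname{tr}F=\operatorname{tr}(T^{-1}T')=\Delta'/\Delta$. The function $V$ is entire, so the Riesz projection at an eigenvalue is $\frac1{2\pi i}\oint F$. Its trace is the order of the zero. ∎

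In particular, a dissipative $A$ has $1\in\rho(A)$ and generates a contraction semigroup. Integration by parts shows that $A_0$ is skew-symmetric. Hence $\pm1\in\rho(A_0)$, and $A_0$ is skew-adjoint with compact resolvent $R_0$. Denote its eigenvalues, with multiplicity, by $it_k$.

The range of $R(z)-R_0(z)$ lies in $\{U_z\xi:\xi\in\mathbb C^d\}$, so
$$
\operatorname{rank}(R(z)-R_0(z))\le d. \tag{4}
$$
Differentiation in $x$ gives $\Phi_t^*P_1\Phi_t=P_1$, that is,
$$
\Phi_t^{-1}P_1^{-1}=P_1^{-1}\Phi_t^*. \tag{5}
$$

**Lemma 6.** *If $\sigma(A)\subset\{\operatorname{Re}z\le0\}$, there is a real constant $c_A$ such that, off the spectrum,*
$$
\operatorname{Re}\frac{\Delta'(z)}{\Delta(z)}=c_A+p_A(z),\qquad p_A(z):=\sum_k\operatorname{Re}\frac1{z-\lambda_k}.
$$

*Proof.* By Gronwall's lemma, $\Delta$ is entire of exponential type. Hadamard factorisation gives
$$
\frac{\Delta'(z)}{\Delta(z)}=\text{const}+\frac nz+\sum_{\lambda_k\neq0}\Big(\frac1{z-\lambda_k}+\frac1{\lambda_k}\Big),
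$$
where $n$ is the order of $\Delta$ at $0$. By Lindelöf's theorem [Bo, §2.10], the sums $\sum_{0<|\lambda_k|\le r}1/\lambda_k$ are bounded in $r$. All $\operatorname{Re}(1/\lambda_k)$ are nonpositive, so their sum converges. Now take real parts. ∎

**Lemma 7.** *Let $\Omega\ni0$ be a domain. Let $(K_t)$ be a family of holomorphic maps from $\Omega$ to the Hilbert–Schmidt operators, with $K_t(0)=0$ and with every $1+K_t(\zeta)$ invertible. If $\sup_t\|K_t(\zeta)\|_2$ is locally bounded in $\Omega$, then so is $\sup_t\|(1+K_t(\zeta))^{-1}\|$.*

*Proof.* The regularised determinant $\det_2(1+K)$ is holomorphic in $K$ and vanishes exactly when $1+K$ is not invertible. It satisfies Carleman's inequalities [DS, §XI.6]:
$$
|{\det}_2(1+K)|\le e^{\|K\|_2^2/2},\qquad |{\det}_2(1+K)|\,\|(1+K)^{-1}\|\le e^{(1+\|K\|_2^2)/2}.
$$
Thus the functions $\det_2(1+K_t(\cdot))$ form a locally bounded family, have no zeros, and equal $1$ at $0$. By the theorems of Montel and Hurwitz, they are uniformly bounded away from $0$ on compact sets. The second inequality finishes the proof. ∎

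## 3. Proof of Theorem 1

We use the Gearhart–Prüss theorem [Pr]: $\omega_0(A)$ is the infimum of those $\sigma$ for which $R$ exists and is bounded on $\operatorname{Re}z\ge\sigma$. Fix $\omega>\max\{0,\omega_0(A)\}$ and put $z_t=\omega+it$.

**Step 1: (D) is a Hilbert–Schmidt bound.** Both $R(z_t)$ and $R_0(z_t)$ are bounded uniformly in $t$. By (4),
$$
R(z_t)-R_0(z_t)\ \text{ is bounded in trace norm, uniformly in }t. \tag{6}
$$
Since $\|R_0(z_t)\|_2^2=\sum_k(\omega^2+(t-t_k)^2)^{-1}$, it follows that
$$
\text{(D)}\iff\sup_t\|R_0(z_t)\|_2<\infty\iff\sup_t\|R(z_t)\|_2<\infty. \tag{7}
$$
Changing $P_0$ changes $A_0$ by a bounded skew-adjoint operator. By the resolvent identity and (7), condition (D) is therefore independent of $P_0$.

**Step 2: if (D) fails, there are approximate eigenvectors common to all boundary conditions.** Suppose (D) fails and let $\varepsilon>0$. By the pigeonhole principle, some interval $[t-\varepsilon,t+\varepsilon]$ contains more than $d$ of the numbers $t_k$. The span of the corresponding eigenvectors contains a unit vector $v$ with $v(a)=0$, and hence $v(b)=0$. Thus $v\in\operatorname{dom}A$ and
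$$
\|(it-A)v\|=\|(it-A_0)v\|\le\varepsilon .
$$
As $\varepsilon$ is arbitrary, $\omega_0(A)\ge0$.

Since $v(a)=0$, we also have $v=V(it)(it-A_0)v$, so $\|V(it)\|\ge1/\varepsilon$. By (5), $\|V(it)\|\le c\|\Phi_t\|_{L^2}^2$. Hence $\sup_t\|\Phi_t\|_{L^2}<\infty$ implies (D).

**Step 3: formula (1).** Let $\beta$ be the right side of (1). Step 2 and the general inequality $\omega_0\ge s$ give $\omega_0(A)\ge\beta$.

Put $\Omega=\{\operatorname{Re}\zeta>\beta-\omega\}$, which contains $0$. For $\zeta\in\Omega$, the operator $1+\zeta R(z_t)=(z_t+\zeta-A)R(z_t)$ is invertible, and
$$
R(z_t+\zeta)=R(z_t)(1+\zeta R(z_t))^{-1}.
$$
It suffices to bound the last factor uniformly in $t$ and locally uniformly in $\zeta$. Indeed, taking $\zeta\in[\sigma-\omega,0]$ then bounds $R$ on $\operatorname{Re}z\ge\sigma$ for every $\sigma\in(\beta,\omega)$.

If (D) holds, use (7) and apply Lemma 7 to $K_t(\zeta)=\zeta R(z_t)$.

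If (D) fails, then $\beta\ge0$, so $\operatorname{Re}(z_t+\zeta)>0$ on $\Omega$. Hence
$$
M_t(\zeta):=(1+\zeta R_0(z_t))^{-1}=1-\zeta R_0(z_t+\zeta)
$$
is holomorphic and locally bounded on $\Omega$, uniformly in $t$. Moreover,
$$
M_t(\zeta)(1+\zeta R(z_t))=1+K_t(\zeta),\qquad K_t(\zeta)=\zeta M_t(\zeta)\big(R(z_t)-R_0(z_t)\big).
$$
By (6), Lemma 7 applies again and bounds $(1+\zeta R(z_t))^{-1}=(1+K_t(\zeta))^{-1}M_t(\zeta)$. This proves (1).

Now assume (D) and let $L$ be bounded. Choose $\omega>\omega_0(A+L)$ so large that $\|LR(z_t)\|\le1/2$ for all $t$. Then
$$
(z_t-A-L)^{-1}=R(z_t)(1-LR(z_t))^{-1}
$$
is uniformly Hilbert–Schmidt. The argument for the first case gives $\omega_0(A+L)=s(A+L)$.

**Step 4: the equivalences.** Formula (1) gives (i)$\iff$(ii). Lemmas 5 and 6 give (iii)$\iff$(iv), because
$$
\frac d{dt}\arg\det T_t=\operatorname{Re}\frac{\Delta'(it)}{\Delta(it)}=c_A+p_A(it). \tag{8}
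$$

Condition (iv) implies $s(A)<0$, since $p_A(i\operatorname{Im}\lambda_k)\ge1/|\operatorname{Re}\lambda_k|$. To prove (ii)$\iff$(iv), we may therefore assume $s(A)\le-\eta$ for some $\eta>0$. The ratio of corresponding terms of $p_A(it)$ and $p_A(z_t)$ then lies between $(1+\omega/\eta)^{-1}$ and $1+\omega/\eta$. By Lemmas 5 and 6,
$$
p_A(z_t)-\omega\|R_0(z_t)\|_2^2=p_A(z_t)-p_{A_0}(z_t)=\operatorname{Re}\operatorname{tr}\big(R(z_t)-R_0(z_t)\big)+c_{A_0}-c_A .
$$
The right side is bounded by (6). By (7), $p_A(it)$ is therefore bounded exactly when (D) holds. ∎

## 4. Proof of Theorem 2

Define $E:\mathbb C^d\to X$ by $E\xi=\Phi_t\xi$. By (5),
$$
V(it)+V(it)^*=-EP_1^{-1}E^*,\qquad F(it)=ET_t^{-1}W_1\Phi_t(b)P_1^{-1}E^*.
$$
Also,
$$
\operatorname{tr}(EP_1^{-1}E^*)=\int_a^b\operatorname{tr}(\Phi_t^{-1}P_1^{-1}G\Phi_t)=\int_a^b\operatorname{tr}(P_1^{-1}G).
$$
Together with Lemma 5 and dissipativity, this gives
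$$
\operatorname{Re}R(it)\ge0,\qquad \operatorname{rank}\operatorname{Re}R(it)\le d,\qquad \operatorname{tr}\operatorname{Re}R(it)=\theta(t). \tag{9}
$$
The spectral radius of $R(it)$ is $1/\delta(t)$, so the lower bound in (2) follows.

For the upper bound we use a classical inequality for a compact operator $K$ with spectral radius $r(K)$ (compare [Gi]):
$$
\|K\|\le r(K)+\sqrt2\,\|\operatorname{Re}K\|_2 .
$$
For a matrix, write its Schur form as $D+N$, with $D$ diagonal and $N$ strictly triangular. Then $\|D\|=r(K)$ and $\|N\|^2\le\|N\|_2^2\le2\|\operatorname{Re}K\|_2^2$. For compact $K$, approximate in norm by finite-dimensional compressions and use upper semicontinuity of the spectral radius. By (9), $\|\operatorname{Re}R(it)\|_2\le\theta(t)$, and (2) follows.

Testing (9) on an eigenvector gives $\theta(\operatorname{Im}\lambda_k)\ge1/|\operatorname{Re}\lambda_k|$. If $\delta(t)<1$, apply this to a nearest eigenvalue. In all cases we obtain
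$$
\theta(t)/d\le\|R(it)\|\le1+(1+\sqrt2)\sup_{|t'-t|\le1}\theta(t').
$$
The last assertion now follows from the Borichev–Tomilov theorem [BT]. It states that for a bounded semigroup on a Hilbert space with $i\mathbb R\subset\rho(A)$, the estimates $\|R(it)\|=O(|t|^\alpha)$ and $\|e^{\tau A}A^{-1}\|=O(\tau^{-1/\alpha})$ are equivalent. ∎

## 5. Proof of Theorem 3

We prescribe $\Delta$ approximately in a sequence of disjoint frequency windows. Coefficients oscillating in resonance with a chosen frequency were used by Castro and Zuazua [CZ] to concentrate waves. We choose the amplitude of the oscillation by inverse scattering, which lets us control all the eigenvalues.

### 5.1 Dirac systems

For $q\in L^1(0,1)$, let $Y$ solve
$$
Y'=M_q(z)Y,\qquad Y(0)=\binom10,\qquad M_q(z)=\begin{pmatrix}0&q(x)e^{-2zx}\\ \overline{q(x)}e^{2zx}&0\end{pmatrix},
$$
and put $\psi_q(z)=Y_1(1)-e^{-2z}Y_2(1)$. Note that $\psi_{\bar q}(z)=\overline{\psi_q(\bar z)}$.

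For the system (3), put $\chi_h(z)=e^{-z}\Delta(z)$. Here $\Delta(z)=U_z(1)_{11}-U_z(1)_{21}$. If $h\in C_c^\infty(0,1)$, the substitution $y=e^{h\sigma_1}v$ turns $v'=z\sigma_3Gv$ into $y'=(z\sigma_3+h'\sigma_1)y$. Setting $Y=e^{-zx\sigma_3}y$ shows that
$$
\chi_h=\psi_{h'}. \tag{10}
$$

We use the following inverse theorem of Korotyaev and Mokeev [KM].

> Let $g\in L^2(0,\infty)$ with $\sup\operatorname{supp}g=\ell\in(0,\infty)$. Suppose that $1+\int_0^\ell g(s)e^{2i\kappa s}ds$ has no zeros in $\operatorname{Im}\kappa\ge0$. Then this function is the Jost function of some $q_0\in L^2$ supported in $[0,\ell]$. That is, it equals $f_1(0)-f_2(0)$, where $f'=\begin{pmatrix}i\kappa&q_0\\\bar q_0&-i\kappa\end{pmatrix}f$ and $f(x)=(e^{i\kappa x},0)^\top$ for $x\ge\ell$.

Let $\mathcal J$ be the set of functions $1+\int_0^1g(s)e^{-2zs}ds$, with $g$ real and bounded, that have no zeros in $\operatorname{Re}z\ge0$. Put $\kappa=iz$, $q(x)=-q_0(1-x)$ and $Y(x)=e^ze^{-zx\sigma_3}f(1-x)$. The inverse theorem then shows that every $\psi\in\mathcal J$ equals $\psi_q$ for some $q\in L^2(0,1)$.

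We also need an averaging estimate. Suppose that $Y'=(M+E)Y$ and $\tilde Y'=M\tilde Y$ have the same unit initial vector, and that $\|M\|_{L^1}+\|E\|_{L^1}\le K$. Then
$$
\|Y-\tilde Y\|_{L^\infty}\le c(K)\sup_x\Big\|\int_0^xE\Big\|. \tag{11}
$$
To see this, integrate $\int_0^xEY$ by parts and apply Gronwall's lemma.

On each vertical strip, (11) has two consequences. First, $q\mapsto\psi_q$ is continuous from $L^1$ to the supremum norm. Second, for $q\in C_c^\infty(0,1)$, integration by parts gives
$$
\sup_x\Big\|\int_0^xM_q(z)\Big\|=O(|\operatorname{Im}z|^{-1}),\qquad\text{and so}\qquad\psi_q(z)=1+O(|\operatorname{Im}z|^{-1}). \tag{12}
$$

**Lemma 8.** *Let $h\in C_c^\infty(0,1)$ be real, let $\psi\in\mathcal J$, and let $\Gamma,\varepsilon>0$. For every sufficiently large $\nu\in\pi\mathbb N$ there is a real $\eta\in C_c^\infty(0,1)$ with $|\eta(x)-\eta(y)|\le\varepsilon\mu(|x-y|)$ and*
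$$
|\chi_{h+\eta}(z)-\chi_h(z)\psi(z-i\nu)\psi(z+i\nu)|\le\varepsilon\qquad(|\operatorname{Re}z|\le\Gamma).
$$

*Proof.* The functions $\chi_h$ and $\psi$ are bounded on the strip, and $\psi(z)=\overline{\psi(\bar z)}$. By the inverse theorem and density, we can choose $q\in C_c^\infty(0,1)$ with both $\psi_q$ and $\psi_{\bar q}$ as close to $\psi$ on the strip as we wish. Fix such a $q$ and put $\eta=\nu^{-1}\operatorname{Im}(qe^{2i\nu x})$.

We have $|\eta(x)-\eta(y)|\le c\min\{|x-y|,1/\nu\}$. Since $\mu$ is nondecreasing, this is at most $c\,\mu(|x-y|)\sup_{r\le1/\nu}r/\mu(r)$. The supremum tends to $0$, which gives the first claim.

For the second, by (10) it suffices to prove that, uniformly on the strip,
$$
\psi_{h'+\eta'}(z)=\psi_{h'}(z)\,\psi_q(z-i\nu)\,\psi_{\bar q}(z+i\nu)+O(1/\nu). \tag{13}
$$
Since $\eta'=qe^{2i\nu x}+\bar qe^{-2i\nu x}+O(1/\nu)$, we have
$$
M_{h'+\eta'}(z)=M_{h'}(z)+M_q(z-i\nu)+M_{\bar q}(z+i\nu)+O(1/\nu).
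$$
For each $z$, at least two of the numbers $z$, $z-i\nu$, $z+i\nu$ have imaginary part of modulus at least $\nu/2$. By (11) and (12), deleting the two corresponding matrices and the remainder changes $Y$ by $O(1/\nu)$. Because $e^{-2(z\pm i\nu)}=e^{-2z}$, the left side of (13) equals the remaining factor up to $O(1/\nu)$. The other two factors are $1+O(1/\nu)$ by (12). ∎

### 5.2 Infinitely many windows

Put $\gamma_n=\gamma+n$ and $\mathbb S_n=\{|\operatorname{Re}z|\le\gamma_n\}$. For $n\ge1$, let $\psi_n\in\mathcal J$ have no zeros in $\operatorname{Re}z\ge-\gamma_n$. These functions are chosen in §5.3. By the Riemann–Lebesgue lemma there is $\rho_n>0$ with
$$
|\psi_n(z)-1|\le2^{-n}\qquad(z\in\mathbb S_n,\ |\operatorname{Im}z|\ge\rho_n).
$$
In particular, $\inf_{\mathbb S_n}|\psi_n|>0$.

Start with $h_0=0$ and $\Omega_0=\mathbb S_0$, so that $\chi_{h_0}=1$. Suppose that $h_{n-1}\in C_c^\infty(0,1)$ and $\Omega_{n-1}\subset\mathbb S_{n-1}$ satisfy $\inf_{\Omega_{n-1}}|\chi_{h_{n-1}}|>0$. Lemma 8, with $\varepsilon$ small enough, gives $\nu_n$ and $h_n=h_{n-1}+\eta_n$ such that $|\eta_n(x)-\eta_n(y)|\le2^{-n}\mu(|x-y|)$ and
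$$
\chi_{h_n}(z)=\chi_{h_{n-1}}(z)\psi_n(z-i\nu_n)\psi_n(z+i\nu_n)(1+e_n(z)),\qquad |e_n|\le2^{-n}\ \text{ on }\Omega_{n-1}.
$$
Take $\nu_n$ so large that the windows $I_n^\pm=\pm\nu_n+[-\rho_n-1,\rho_n+1]$ are disjoint from each other and from all earlier windows. Put
$$
\Omega_n=\Omega_{n-1}\cup\{z\in\mathbb S_n:|\chi_{h_n}(z)|\ge1/2\}.
$$
Then $\inf_{\Omega_n}|\chi_{h_n}|>0$, so the induction continues. By (12), $\mathbb S_n\setminus\Omega_n$ is bounded.

The functions $h_n$ converge uniformly to a function $h$ with the required modulus of continuity and endpoint values. By continuous dependence in the equation for $U_z$, we have $\chi_{h_n}\to\chi_h$ pointwise. Hence, for $z\in\Omega_j$,
$$
\chi_h(z)=\chi_{h_j}(z)\prod_{n>j}\psi_n(z-i\nu_n)\psi_n(z+i\nu_n)(1+e_n(z)). \tag{14}
$$
No factor vanishes. With at most one exception in the whole product, each factor with index $n$ is within $2^{-n}$ of $1$. So $\chi_h$ has no zeros in $\Omega_j$. Consequently it has none in $\mathbb S_0$ and finitely many in each $\mathbb S_j$. Since $A$ is dissipative, $s(A)\le-\gamma$.

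Now fix $t\in\mathbb R$. Put $\Psi(z)=\psi_n(z\mp i\nu_n)$ if $t\in I_n^\pm$, and $\Psi=1$ if $t$ lies in no window. On the disc $|z-it|<1$, formula (14) with $j=0$ gives $\chi_h=\Psi e^r$, where $r$ is holomorphic and $|r|\le\sum_n3\cdot2\cdot2^{-n}=6$. With Cauchy's estimate for $r'$, we obtain
$$
e^{-6}\le\Big|\frac{\chi_h(it)}{\Psi(it)}\Big|\le e^6,\qquad\Big|\frac{\chi_h'(it)}{\chi_h(it)}-\frac{\Psi'(it)}{\Psi(it)}\Big|\le6. \tag{15}
$$

Finally, uniqueness for the differential equation gives $\sigma_1\overline{\Phi_t}\sigma_1=\Phi_t$. Therefore $T_t=\begin{pmatrix}\Delta(it)&-\overline{\Delta(it)}\\0&1\end{pmatrix}$, and
$$
\sup_t\|T_t^{-1}\|<\infty\iff\inf_t|\chi_h(it)|>0. \tag{16}
$$

### 5.3 Choice of the functions $\psi_n$

Let $\phi(z)=2\int_0^1(1-s)e^{-zs}ds$. Then $\phi(0)=1$, $\phi'(0)=-1/3$, and
$$
|\phi(z)|\le\max\{1,e^{-\operatorname{Re}z}\},\qquad|\phi'(it)|\le\tfrac13,\qquad\operatorname{Re}\phi(it)=\frac{2(1-\cos t)}{t^2}\ge0 .
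$$
For $-1<u<1$ and $N\in\mathbb N$, put $f_{u,N}(z)=(1-u\phi(z/N))^N$.

Products of Laplace transforms correspond to convolutions, so $f_{u,N}\in\mathcal J$ with $g$ supported in $[0,1/2]$. A product of two such functions therefore also lies in $\mathcal J$. If $|u|e^{\gamma_n/N}<1$, then $f_{u,N}$ has no zeros in $\operatorname{Re}z\ge-\gamma_n$. Furthermore,
$$
\frac{f_{u,N}'(z)}{f_{u,N}(z)}=\frac{-u\phi'(z/N)}{1-u\phi(z/N)}. \tag{17}
$$

**Case (a).** Let $u=n/(n+1)$, and choose $N$ with $ue^{\gamma_n/N}<1$. On the imaginary axis, $|f_{u,N}|$ is positive and tends to $1$ at infinity. On the same axis, $|f_{-1/2,N'}|\ge1$, and this modulus tends to infinity locally uniformly as $N'\to\infty$. So for large $N'\ge2\gamma_n$, the function
$$
\psi_n=f_{u,N}\,f_{-1/2,N'}
$$
is admissible and satisfies $|\psi_n(it)|\ge1/2$ for all $t$. By (15) and (16), $\sup_t\|T_t^{-1}\|<\infty$.

By (17), $\psi_n'(0)/\psi_n(0)=n/3-1/9$. By (8) and (15), the derivative of $\arg\det T_t$ at $t=\nu_n$ tends to infinity. Theorem 1 shows that the semigroup is not exponentially stable. Being contractive, it has norm $1$ at all times. Since $s(A)<0$, condition (D) must fail. Hence no boundary condition gives exponential stability.

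**Case (b).** Take $\psi_n=f_{1/2,N_n}$ with $N_n\ge2\gamma_n$. By (17), $|\psi_n'/\psi_n|\le1/3$ on the imaginary axis. By (15), $\arg\det T_t$ is Lipschitz. Theorem 1 gives $\omega_0(A)=s(A)\le-\gamma$. On the other hand, $\psi_n(0)=2^{-N_n}\to0$, so $\sup_t\|T_t^{-1}\|=\infty$ by (15) and (16). ∎

## 6. Proof of Theorem 4

Put $C=P_1^{-1}G$. Let $p$ be the number of positive eigenvalues of $P_1$, and let $J=\operatorname{diag}(1_p,-1_{d-p})$. At each point write $G^{1/2}P_1^{-1}G^{1/2}=O\Lambda O^*$, with $O$ unitary and $\Lambda=\operatorname{diag}(\Lambda_+,-\Lambda_-)$, where $\Lambda_\pm$ are positive diagonal matrices. Then $Q=G^{-1/2}O|\Lambda|^{1/2}$ satisfies
$$
C=Q\Lambda Q^{-1},\qquad\Sigma=QJQ^{-1},\qquad Q^*P_1Q=J,\qquad Q^*GQ=|\Lambda|. \tag{18}
$$
The matrices $Q^{\pm1}$ and $\Lambda^{\pm1}$ are uniformly bounded. Thus $S:=P_1\Sigma=(QQ^*)^{-1}$ is bounded and uniformly positive, and $SC$ is Hermitian. By the Riesz projection formula, $\Sigma$ and $|C|:=\Sigma C$ are smooth functions of the matrix $\mathcal H$.

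### Part (a)

Let $v'=(itC-P_1^{-1}P_0)v$. It suffices to treat large $|t|$. A subscript $\varepsilon$ denotes extension by the identity matrix outside $(a,b)$, followed by convolution with an even nonnegative mollifier of width $\varepsilon$. This preserves uniform positivity and boundedness.

**Bounded variation of $\Sigma$.** Take $\varepsilon=1/|t|$ and $e=v^*S_\varepsilon v$. Since $SC$ is Hermitian,
$$
|e'|\le c\big(\|S_\varepsilon'\|+|t|\,\|S_\varepsilon-S\|+1\big)e.
$$
The integral of the bracket is bounded independently of $t$, so Gronwall's lemma gives (B).

**The Zygmund condition.** We add a corrector to the energy, following an idea of Tarama [Ta]. The extension by the identity preserves the Zygmund condition, because it adds bounded second differences on a set of measure $O(r)$. The mollifier and its second derivative are even, and the latter has integral zero. Hence
$$
\|\mathcal H-\mathcal H_\varepsilon\|_{L^1}\le c\varepsilon,\qquad\|\mathcal H_\varepsilon''\|_{L^1}+\|\mathcal H_\varepsilon'\|_{L^\infty}+\|\mathcal H_\varepsilon'\|_{L^2}^2\le c/\varepsilon. \tag{19}
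$$
The bound on the last term follows from $\int_{\mathbb R}\operatorname{tr}\big((\mathcal H_\varepsilon')^2\big)=-\int_{\mathbb R}\operatorname{tr}(\mathcal H_\varepsilon\mathcal H_\varepsilon'')$.

Let $\tilde C,\tilde\Sigma,\tilde S$ be the matrices associated with $\mathcal H_\varepsilon$. The spectrum of $|\tilde C|$ is positive, so the equation $|\tilde C|N+N|\tilde C|=-i\tilde\Sigma\tilde\Sigma'$ has the unique solution
$$
N=-i\int_0^\infty e^{-r|\tilde C|}\,\tilde\Sigma\tilde\Sigma'\,e^{-r|\tilde C|}\,dr.
$$
Since $\tilde\Sigma^2=1$, both $\tilde\Sigma'$ and $N$ anticommute with $\tilde\Sigma$. The matrices $P_1\tilde\Sigma$, $P_1\tilde\Sigma'$ and $P_1|\tilde C|$ are Hermitian. It follows that $P_1N$ is Hermitian, and that
$$
\tilde CN-N\tilde C=\tilde\Sigma\big(|\tilde C|N+N|\tilde C|\big)=-i\tilde\Sigma'. \tag{20}
$$
The matrix $N$ depends linearly on $\mathcal H_\varepsilon'$ and smoothly on $\mathcal H_\varepsilon$. Therefore
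$$
\|N\|\le c\|\mathcal H_\varepsilon'\|,\qquad\|N'\|\le c\big(\|\mathcal H_\varepsilon''\|+\|\mathcal H_\varepsilon'\|^2\big).
$$

Take $\varepsilon=K/|t|$ with $K$ a large fixed constant. By (19), $e=v^*(\tilde S+t^{-1}P_1N)v$ is then uniformly comparable to $|v|^2$.

Write $v'=it\tilde Cv+Ev$, where $\|E\|_{L^1}\le c$ by (19). In $e'$, the term of order $t$ vanishes because $\tilde S\tilde C$ is Hermitian. The term $v^*P_1\big(\tilde\Sigma'+i(N\tilde C-\tilde CN)\big)v$ vanishes by (20). What remains satisfies
$$
|e'|\le c\big(\|N'\|/|t|+\|E\|\big)e.
$$
By (19) and Gronwall's lemma, (B) holds.

### Part (b)

We compare the growth of $U_z(b)$ for positive $z$ with its exponential type. A comparison of this kind underlies the sum rules for $2\times2$ canonical systems in [BD, DEY].

A constant change of coordinates reduces to $P_1=J$. It conjugates $\Sigma$ and $U_z$ by a constant matrix. We may assume $0<p<d$, since otherwise $\Sigma$ is constant. Put $\ell=\int_a^b\operatorname{tr}\Lambda_+$.

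**Upper bound.** We claim that the $p$-th exterior power satisfies
$$
\|{\wedge^p}U_\rho(b)\|\le ce^{\rho\ell}\qquad(\rho>0). \tag{21}
$$
Approximate $G$ within $\eta$ in $L^1$ by a step function $\hat G$ with the same bounds. On each step, $\hat C=J\hat G$ is self-adjoint for the inner product defined by $\hat G$. The generator it induces on $\wedge^p\mathbb C^d$ is self-adjoint for the induced inner product, with largest eigenvalue $\operatorname{tr}\hat\Lambda_+$.

These inner products are uniformly equivalent, and $\operatorname{tr}\Lambda_+$ is a Lipschitz function of $G$. Gronwall's lemma on each step therefore gives
$$
\|{\wedge^p}U_\rho(b)\|\le c_\eta e^{\rho(\ell+c\eta)},
$$
with $c$ independent of $\eta$. So each entry $f$ of $\wedge^pU_z(b)$ satisfies $\limsup_{\rho\to\infty}\rho^{-1}\log|f(\rho)|\le\ell$. It is also of exponential type and, by hypothesis, bounded on $i\mathbb R$. For such functions the Phragmén–Lindelöf theorem [Bo, §6.2] gives $|f(\rho)|\le e^{\rho\ell}\sup_{i\mathbb R}|f|$. This proves (21).

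**Graph coordinates.** If a $d\times p$ matrix $E$ satisfies $E^*JE=1$, then its upper block $E_1$ satisfies $E_1^*E_1\ge1$. Hence $E=\binom1kE_1$ with $\|k\|<1$ and $\|E_1^{-1}\|\le1$.

Apply this to the first $p$ columns of $Q(x)$, and call the resulting matrix $k(x)$. Its graph is the positive spectral subspace of $C(x)$. Since $Q$ is bounded, $1-k^*k\ge c$. By (18),
$$
\tfrac12(1+\Sigma)=\binom1k(1-k^*k)^{-1}\begin{pmatrix}1&-k^*\end{pmatrix}.
$$
Thus $\Sigma$ is a Lipschitz function of $k$, and it suffices to prove the estimate for $k$.

**Lower bound.** For $\rho\ge1$ put $Y=U_\rho\binom{1_p}0$ and $M=Y^*JY$. Then $M(a)=1$ and $M'=2\rho Y^*GY\ge0$. The matrix $E=YM^{-1/2}$ satisfies $E^*JE=1$. Write
$$
E=\binom1{k_\rho}E_1=Q\binom\alpha\beta .
$$
We have $\alpha^*\alpha-\beta^*\beta=1$. Since $\alpha$ is square, $\alpha\alpha^*\ge1$.

Multiplying both expressions for $E$ by $(-k\ \ 1)$ gives $(k_\rho-k)E_1=(-k\ \ 1)\,Q\binom0\beta$. Hence $\|k_\rho-k\|\le c\|\beta\|$. By (18),
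$$
\frac{(\log\det M)'}{2\rho}=\operatorname{tr}(E^*GE)=\operatorname{tr}(\Lambda_+\alpha\alpha^*)+\operatorname{tr}(\Lambda_-\beta\beta^*)\ge\operatorname{tr}\Lambda_++c\|k_\rho-k\|^2.
$$
On the other hand, $0<M\le Y^*Y$, so (21) gives
$$
\det M(b)\le\|{\wedge^p}U_\rho(b)\|^2\le ce^{2\rho\ell}.
$$
Integrating the lower bound and cancelling $2\rho\ell$, we obtain
$$
\|k_\rho-k\|_{L^2}^2\le c/\rho. \tag{22}
$$

**Conclusion.** Writing $Y=\binom{Y_1}{Y_2}$, we have $k_\rho=Y_2Y_1^{-1}$. Hence
$$
k_\rho'=\begin{pmatrix}-k_\rho&1\end{pmatrix}(\rho C-JP_0)\binom1{k_\rho}.
$$
The graph of $k$ is invariant under $C$, so $(-k\ \ 1)\,C\binom1k=0$. Therefore $\|k_\rho'\|\le c(\rho\|k_\rho-k\|+1)$, and (22) gives $\|k_\rho'\|_{L^2}^2\le c\rho$. Taking $\rho=1/r$ yields
$$
\|k(\cdot+r)-k\|_{L^2(a,b-r)}\le2\|k-k_\rho\|_{L^2}+r\|k_\rho'\|_{L^2}\le c\sqrt r .
$$

### Part (c)

If $\Sigma$ takes finitely many values, then $\|\Sigma(x)-\Sigma(y)\|\le c\|\Sigma(x)-\Sigma(y)\|^2$. Under (B), part (b) therefore gives $\int\|\Sigma(x+r)-\Sigma(x)\|\,dx=O(r)$, which means that $\Sigma$ has bounded variation. A finitely valued function of bounded variation agrees almost everywhere with a step function having finitely many jumps. The converse follows from (a). ∎
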